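\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[theo]{Condition}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\vto}{\xrightarrow{v}}

\title{A short proof of the $M_1$ functional limit theorem\\
for dependent sequences with stable limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basrak, Krizmani\'c and Segers proved that the centered partial sum process
of a weakly dependent, regularly varying stationary sequence converges to a
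stable L\'evy process in Skorohod's $M_1$ topology, provided that large
values do not change sign within a cluster. We prove their theorem, for all
$\alpha\in(0,2)$ and with the same L\'evy triple, without point processes,
tightness criteria or an earlier stable limit theorem. One Laplace transform
computation shows that the sums of the large positive and of the large
negative values over the cells of a fixed time grid are asymptotically
independent. This gives the limit law of the increments. It also shows that
the path is nearly monotone on every cell, and hence $M_1$-close to its
discretization.

\medskip\noindent
\emph{AMS subject classifications.} Primary 60F17, 60G52; secondary 60G70.

\noindent
\emph{Key words.} Functional limit theorem, Laplace transform, mixing,
partial sum, regular variation, stable process, tail process.
\end{abstract}

\section{Introduction}\label{Sintro}

Let $(X_n)$ be a strictly stationary sequence which is regularly varying with
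index $\alpha\in(0,2)$, and let $a_n>0$ satisfy $n\Pr(|X_1|>a_n)\to1$. We
write $\xi_i=X_i/a_n$, leaving the dependence on $n$ implicit. This paper is
about the weak convergence of
\begin{equation}\label{EVn}
V_n(t)=\sum_{i=1}^{\lfloor nt\rfloor}\xi_i
-\lfloor nt\rfloor\,\E\bigl(\xi_1 1_{\{|\xi_1|\le1\}}\bigr),
\qquad t\in[0,1],
\end{equation}
in the space $D[0,1]$ of c\`adl\`ag functions.

For independent summands, $V_n$ converges to a stable L\'evy process in the
$J_1$ topology (Skorohod \cite{Sk57}; see also Resnick \cite{Re07}). For
dependent summands whose large values come in clusters, stable limits of
$V_n(1)$ were obtained by Davis and Hsing \cite{DH95} through point
processes. Bartkiewicz et al.\ \cite{BJMW11} reached such limits through
characteristic functions, under different dependence conditions.

Clustering rules out $J_1$ convergence (see Tyran-Kami\'nska \cite{TK10}),
but the weaker $M_1$ topology can still be used. Avram and Taqqu \cite{AT92}
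showed this for moving averages with nonnegative coefficients. For associated
sequences, Louhichi and Rio \cite{LR11} derived $M_1$ convergence from
finite-dimensional convergence. The general result for clusters of constant
sign is due to Basrak, Krizmani\'c and Segers \cite[Theorem~3.4]{BKS12}.
Their proof starts from the cluster limit theorem of Basrak and Segers
\cite{BS09}, establishes a Poisson cluster limit for a time-space point
process, and shows that a summation functional is almost surely continuous.
It then removes a truncation with the help of the stable limit theorem in
\cite{DH95}. The later treatments known to us keep the point process
approach. These include the multivariate theorem of Basrak and Krizmani\'c
\cite{BK15}, the invariance principle of Basrak, Planini\'c and Soulier
\cite{BPS18}, and the self-normalized version of Krizmani\'c \cite{Kr24}; see
also the monograph of Kulik and Soulier \cite{KS20}.

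We give a direct proof of the theorem of \cite{BKS12} under its original
hypotheses. Cut $[0,1]$ into $N$ equal cells. In each cell, add up separately
the $\xi_i$ above $u$ and those below $-u$. These $2N$ sums turn out to be
asymptotically independent and compound Poisson. A given cell therefore
contains large values of both signs with limiting probability $O(N^{-2})$,
and some cell does so with limiting probability $O(N^{-1})$. Outside this
event $V_n$ is nearly monotone on each cell, so it is $M_1$-close to a step
function determined by its $N$ increments. All that is left is weak
convergence in $\RR^N$.

Several ingredients are known, although we prove what we use of them.
Lemma~\ref{Lblock} rests on the decomposition at the first exceedance, as in
\cite[Theorem~4.3]{BS09}. Lemma~\ref{Lgrid} is a version of an estimate that
Melbourne and Zweim\"uller \cite[Section~3.4]{MZ15} applied to excursions of
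a dynamical system. Approximation on a grid goes back to Skorohod
\cite{Sk56}, and a Cauchy argument for removing the truncation appears in
\cite{DH95}. A splitting into positive and negative parts was used for linear
processes by Balan, Jakubowski and Louhichi \cite{BJL16}. Our contribution is
the observation that the joint law of the $2N$ sums is enough for the whole
theorem.

Section~\ref{Sseq} states the dependence conditions and finds the limit of
these sums. Section~\ref{Sflt} contains the discretization estimate, the
theorem and its proof, and a comparison with the original argument.

\section{Stationary regularly varying sequences}\label{Sseq}

After fixing notation for the tail process in Section~\ref{SStail}, we study
sums of large values in Section~\ref{SSlarge}, first over one short block and
then over the cells of a grid.

\subsection{Tail processes}\label{SStail}

We may index the stationary sequence by $\mathbb{Z}$. It is \emph{jointly
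regularly varying} with index $\alpha$ if all its finite-dimensional
distributions are multivariate regularly varying with that index. By
\cite[Theorem~2.1]{BS09}, this is equivalent to the existence of a \emph{tail
process} $Y=(Y_i)_{i\in\mathbb{Z}}$, with $\Pr(|Y_0|>y)=y^{-\alpha}$ for
$y\ge1$, such that
\begin{equation}\label{Etail}
\bigl((X_i/x)_{i\in\mathbb{Z}}\bigm| |X_0|>x\bigr)\to Y,\qquad x\to\infty,
\end{equation}
in the sense of finite-dimensional distributions.

Put $\EE=[-\infty,\infty]\setminus\{0\}$ and $p=1-q=\Pr(Y_0>0)$. Regular
variation of the marginal law gives $a_{Nn}/a_n\to N^{1/\alpha}$ for every
$N\in\mathbb{N}$, as well as the vague convergence on $\EE$
\begin{equation}\label{Emu}
n\Pr(\xi_1\in\cdot\,)\vto\mu,\qquad
\mu(\rmd x)=\bigl(p1_{\{x>0\}}+q1_{\{x<0\}}\bigr)\alpha|x|^{-\alpha-1}\,\rmd x.
\end{equation}
By \eqref{Etail}, the portmanteau theorem and stationarity,
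$\Pr(1-\eta<|Y_i|<1+\eta)\le(1-\eta)^{-\alpha}-(1+\eta)^{-\alpha}$ for
$0<\eta<1$. Hence
\begin{equation}\label{Enoatom}
\Pr(|Y_i|=1)=0,\qquad i\in\mathbb{Z}.
\end{equation}

\subsection{Convergence of sums of large values}\label{SSlarge}

Let $(r_n)$ be positive integers with $r_n\to\infty$ and $r_n/n\to0$, and put
$k_n=\lfloor n/r_n\rfloor$. The following three conditions of \cite{BKS12}
are assumed for the rest of this section. The first two refer to the same
sequence $(r_n)$, as they do in the proofs in \cite{BKS12} and as is made
explicit in \cite{BK15}.

\begin{cond}[Finite mean cluster size]\label{Cac}
For every $u>0$, the numbers
\[
\eps_{m,n}=\Pr\Bigl(\max_{m\le|i|\le r_n}|\xi_i|>u\Bigm||\xi_0|>u\Bigr)
\]
satisfy $\lim_{m\to\infty}\limsup_{n\to\infty}\eps_{m,n}=0$.
\end{cond}

\begin{cond}[$\mathcal{A}'(a_n)$]\label{Cmix}
For every continuous $f\ge0$ with compact support in $[0,1]\times\EE$,
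\begin{equation}\label{Emix}
\E\, e^{-\sum_{i=1}^n f(i/n,\,\xi_i)}
-\prod_{k=1}^{k_n}\E\, e^{-\sum_{i=1}^{r_n}f(kr_n/n,\,\xi_i)}\to0,
\qquad n\to\infty.
\end{equation}
\end{cond}

\begin{cond}[No sign switching]\label{Csign}
Almost surely, $Y_iY_j\ge0$ for all $i,j\in\mathbb{Z}$.
\end{cond}

By \eqref{Etail}, $\Pr(\max_{m\le|i|\le l}|Y_i|>1)\le\limsup_n\eps_{m,n}$.
Letting $l\to\infty$ and then $m\to\infty$, we see that almost surely only
finitely many $|Y_i|$ exceed $1$. We can therefore define
\begin{equation}\label{Enuu}
W=\sum_{i\ge0}Y_i1_{\{|Y_i|>1\}},\qquad
\nu^{(u)}=u^{-\alpha}\,
\Pr\Bigl(uW\in\cdot\,,\ \sup_{i\le-1}|Y_i|\le1\Bigr),\quad u>0.
\end{equation}
The measure $\nu^{(u)}$ has mass at most $u^{-\alpha}$. It is carried by
$\{u<|x|<\infty\}$, because $|W|\ge|Y_0|>1$ under Condition~\ref{Csign}.
Write $x^\pm=\max(\pm x,0)$.

\begin{lem}\label{Lblock}
Let $u>0$ and $g(x)=(\lambda^+x^++\lambda^-x^-)1_{\{|x|>u\}}$, where
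$\lambda^+,\lambda^-\ge0$. Then
\begin{equation}\label{Eblock}
k_n\,\E\bigl[1-e^{-\sum_{i=1}^{r_n}g(\xi_i)}\bigr]\to
\int(1-e^{-g})\,\rmd\nu^{(u)},\qquad n\to\infty.
\end{equation}
Moreover, $\nu^{(u)}\ne0$.
\end{lem}

\begin{proof}
Call $i$ an exceedance if $|\xi_i|>u$. Denote the expectation in
\eqref{Eblock} by $L_n$ and put $p_n=\Pr(|\xi_0|>u)$, so that
$k_nr_np_n\to u^{-\alpha}$. For a sequence $x=(x_i)$ let
\[
H_{l,m}(x)=\bigl(1-e^{-\sum_{0\le i<m}g(x_i)}\bigr)\,
1_{\{|x_i|\le u\text{ for }-l<i<0\}}\in[0,1].
\]
Splitting according to the first exceedance $j$ in $\{1,\dots,r_n\}$, and
shifting $j$ to $0$, gives
\[
L_n=p_n\sum_{j=1}^{r_n}\E\bigl[H_{j,\,r_n-j+1}(\xi)\bigm||\xi_0|>u\bigr].
\]
If $m\le j\le r_n-m$, then $H_{j,\,r_n-j+1}(\xi)=H_{m,m}(\xi)$ unless there
is an exceedance $i$ with $m\le|i|\le r_n$. Thus
\[
\Bigl|\frac{L_n}{r_np_n}-\E\bigl[H_{m,m}(\xi)\bigm||\xi_0|>u\bigr]\Bigr|
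\le\frac{2m}{r_n}+\eps_{m,n}.
\]
As $n\to\infty$, the conditional expectation tends to $\E H_{m,m}(uY)$, by
\eqref{Etail} and \eqref{Enoatom}. Now let $m\to\infty$.
Condition~\ref{Cac} and bounded convergence yield
\[
k_nL_n\to u^{-\alpha}\,
\E\Bigl[1-e^{-\sum_{i\ge0}g(uY_i)};\ \sup_{i\le-1}|Y_i|\le1\Bigr].
\]
This is \eqref{Eblock}, since $\sum_{i\ge0}g(uY_i)=g(uW)$ by
Condition~\ref{Csign}.

For the last claim, count the exceedances $j\in\{1,\dots,r_n\}$ for which
there is no exceedance $i$ with $m\le|i-j|\le r_n$. Any two of them are less
than $m$ apart, so there are at most $m$. Their expected number is
$r_np_n(1-\eps_{m,n})$. For $\lambda^\pm=1$ it follows that
$L_n\ge(1-e^{-u})\,r_np_n(1-\eps_{m,n})/m$. Choosing $m$ with
$\limsup_n\eps_{m,n}<1$ shows that the limit in \eqref{Eblock} is then
positive.
\end{proof}

For $u>0$ and $N\in\mathbb{N}$, define the cells and the cell sums
\[
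I_j=\Bigl(\frac{j-1}{N},\frac jN\Bigr],\qquad
Z_{n,j}^\pm=\sum_{i:\,i/n\in I_j}\xi_i^\pm\,1_{\{|\xi_i|>u\}},
\qquad j=1,\dots,N.
\]

\begin{prop}\label{Pcells}
As $n\to\infty$, the $2N$ variables $Z_{n,j}^\pm$ converge jointly in
distribution to $2N$ independent compound Poisson variables $Z_j^\pm$ with
\[
\E\, e^{-\lambda Z_j^\pm}
=\exp\Bigl(-\frac1N\int(1-e^{-\lambda x^\pm})\,\nu^{(u)}(\rmd x)\Bigr),
\qquad\lambda\ge0.
\]
In particular, $\Pr(Z_j^\pm>0)\le u^{-\alpha}/N$.
\end{prop}

\begin{proof}
Let $g_j$ be as in Lemma~\ref{Lblock}, with coefficients $\lambda_j^\pm\ge0$,
and put $f(t,x)=g_j(x)$ for $t\in I_j$.

We first check that \eqref{Emix} holds for this $f$. For small $\eta>0$, let
$T$ be the set of $t\in[0,1]$ within $\eta$ of $\{0,1/N,\dots,1\}$, and let
$B=\{u<|x|\le u+\eta\}\cup\{|x|\ge1/\eta\}$. Multiplying $f$ by continuous
cutoffs in $t$ and in $x$, we get a continuous $\tilde f\ge0$ with compact
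support such that
\[
q_n(t):=\Pr\bigl(\tilde f(t,\xi_1)\ne f(t,\xi_1)\bigr)
\le\Pr(\xi_1\in B)+1_T(t)\Pr(|\xi_1|>u).
\]
All exponentials in \eqref{Emix} lie in $[0,1]$. Replacing $f$ by $\tilde f$
therefore changes the first term by at most $\sum_{i\le n}q_n(i/n)$, and the
product by at most $r_n\sum_{k\le k_n}q_n(kr_n/n)$. By \eqref{Emu}, both
bounds have upper limit at most $\mu(B)+2N\eta u^{-\alpha}$, which tends to
$0$ with $\eta$. So \eqref{Emix} holds for $f$.

The number $k_{n,j}$ of indices $k\le k_n$ with $kr_n/n\in I_j$ satisfies
$k_{n,j}/k_n\to1/N$. Hence, by \eqref{Emix} and Lemma~\ref{Lblock},
\begin{align*}
\E\, e^{-\sum_j(\lambda_j^+Z_{n,j}^++\lambda_j^-Z_{n,j}^-)}
&=\prod_{j=1}^N\Bigl(\E\, e^{-\sum_{i=1}^{r_n}g_j(\xi_i)}\Bigr)^{k_{n,j}}+o(1)\\
&\to\prod_{j=1}^N\exp\Bigl(-\frac1N\int(1-e^{-g_j})\,\rmd\nu^{(u)}\Bigr).
\end{align*}
For $|x|>u$ we have
$1-e^{-g_j(x)}=(1-e^{-\lambda_j^+x^+})+(1-e^{-\lambda_j^-x^-})$, so the limit
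is the product of the $2N$ stated transforms. The continuity theorem for
multivariate Laplace transforms completes the proof.
\end{proof}

\section{Functional limit theorem}\label{Sflt}

We recall the $M_1$ metric in Section~\ref{SSM1} and bound the distance from
a path to its discretization in Section~\ref{SSgrid}. The theorem is deduced
from this bound and Proposition~\ref{Pcells} in Section~\ref{SSmain}, and
Section~\ref{SSdisc} comments on the proof.

\subsection{The $M_1$ topology}\label{SSM1}

The completed graph $\Gamma_x$ of $x\in D[0,1]$ is obtained from its graph by
joining $(t,x(t-))$ to $(t,x(t))$ with a vertical segment at each jump. It is
ordered by time and, within each such segment, from $x(t-)$ towards $x(t)$. A
parametric representation of $x$ is a continuous map $(r,z)$ from $[0,1]$
onto $\Gamma_x$ which is nondecreasing for this order. With $\|\cdot\|$ the
supremum norm,
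\[
d_{M_1}(x_1,x_2)=\inf\bigl(\|r_1-r_2\|\vee\|z_1-z_2\|\bigr),
\]
where $(r_i,z_i)$ ranges over the parametric representations of $x_i$. This
is a separable metric, bounded above by the uniform one, and its Borel
$\sigma$-field is generated by the coordinate maps; see Whitt
\cite[Chapters 11 and 12]{Wh02}.

\subsection{Discretization}\label{SSgrid}

Put $\pi_Nx(t)=x(\lfloor Nt\rfloor/N)$, and let $\bar I_j$ be the closure of
the cell $I_j$.

\begin{lem}\label{Lgrid}
Let $x=y+h$ in $D[0,1]$. Suppose that on each $\bar I_j$ the function $y$ is
monotone and $\sup h-\inf h\le\eps$. Then
\[
d_{M_1}(x,\pi_Nx)\le\eps\vee N^{-1}.
\]
Consequently, $d_{M_1}(x,\pi_Nx)\to0$ as $N\to\infty$ for every
$x\in D[0,1]$.
\end{lem}

\begin{proof}
Both completed graphs pass through the points $(j/N,x(j/N))$, so we may
parametrize them one cell at a time. Fix a cell $[s,t]$. By symmetry, assume
that $y$ is nondecreasing on it. Then $x(t_1)\le x(t_2)+\eps$ for
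$s\le t_1\le t_2\le t$.

Let $(r(\tau),z(\tau))$, $\tau\in[0,1]$, traverse the arc of $\Gamma_x$ from
$(s,x(s))$ to $(t,x(t))$. The last inequality extends to left limits and then
to the vertical segments, so $z(\sigma)\le z(\tau)+\eps$ for $\sigma\le\tau$.
Since $z(1)=x(t)$, the function
\[
\tilde z(\tau)=x(t)\wedge\max_{\sigma\le\tau}z(\sigma)
\]
satisfies $\|\tilde z-z\|\le\eps$. It is continuous and nondecreasing, and it
runs from $x(s)\wedge x(t)$ to $x(t)$.

The corresponding arc of $\Gamma_{\pi_Nx}$ goes horizontally from $(s,x(s))$
to $(t,x(s))$ and then vertically to $(t,x(t))$. First move along it as far
as $(t,x(s)\wedge x(t))$, while the point on $\Gamma_x$ waits at $(s,x(s))$.
Then let the two points move as $(t,\tilde z(\tau))$ and
$(r(\tau),z(\tau))$. Throughout, their times differ by at most $1/N$ and
their heights by at most $\eps$. This proves the bound.

Finally, every $x\in D[0,1]$ is uniformly within $\eps/2$ of a step function
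$y\in D[0,1]$ with finitely many jumps. For large $N$ each $\bar I_j$
contains at most one of these jumps, and the bound applies.
\end{proof}

\subsection{Main theorem}\label{SSmain}

A L\'evy process $V$, or the law of $V(1)$, has triple $(a,\nu,b)$ if
\[
\E\, e^{izV(1)}=\exp\Bigl(-\frac{az^2}2+ibz
+\int\bigl(e^{izx}-1-izx1_{\{|x|\le1\}}\bigr)\,\nu(\rmd x)\Bigr),
\qquad z\in\RR.
\]
The last hypothesis concerns the centered sum of the small values,
\[
R_n^{(u)}(t)=\sum_{i=1}^{\lfloor nt\rfloor}
\Bigl(\xi_i1_{\{|\xi_i|\le u\}}-\E\bigl(\xi_i1_{\{|\xi_i|\le u\}}\bigr)\Bigr).
\]

\begin{cond}[Vanishing small values]\label{Csmall}
For every $\delta>0$,
\[
\lim_{u\downarrow0}\limsup_{n\to\infty}\Pr\bigl(\|R_n^{(u)}\|>\delta\bigr)=0.
\]
\end{cond}

\begin{theo}[Basrak, Krizmani\'c and Segers \cite{BKS12}]\label{Tmain}
Let $(X_n)$ be strictly stationary and jointly regularly varying with index
$\alpha\in(0,2)$. Assume Conditions~\ref{Cac}--\ref{Csign} and, if
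$\alpha\ge1$, Condition~\ref{Csmall}. Then, as $u\downarrow0$, the limits
\begin{equation}\label{Etriple}
\nu^{(u)}\vto\nu,\qquad
b_u:=\int_{u<|x|\le1}x\,\nu^{(u)}(\rmd x)-\int_{u<|x|\le1}x\,\mu(\rmd x)\to b
\end{equation}
exist, the L\'evy process $V$ with triple $(0,\nu,b)$ is nondegenerate and
$\alpha$-stable, and $V_n\dto V$ in $(D[0,1],d_{M_1})$ as $n\to\infty$.
\end{theo}

We shall use three textbook facts.
\begin{itemize}
\item[(A)] For random elements of a separable metric space $(S,d)$, suppose
that $U_{n,N}\dto U^N$ as $n\to\infty$ for each $N$, that $U^N\dto U$, and
that $\lim_N\limsup_n\Pr(d(U_n,U_{n,N})>\delta)=0$ for all $\delta>0$. Then
$U_n\dto U$ \cite[Theorem~3.2]{Bi99}.
\item[(B)] If infinitely divisible laws with triples $(0,\nu_k,b_k)$ converge
weakly, the limit is infinitely divisible. Its triple $(a,\nu,b)$ satisfies
$\nu_k\vto\nu$ on $\EE$, and $b_k\to b$ provided that $\nu(\{-1,1\})=0$
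\cite[Lemma~7.8 and Theorem~8.7]{Sa99}.
\item[(C)] A nonconstant variable $U$ is $\alpha$-stable if and only if, for
every $N$, the sum of $N$ independent copies of $U$ has the law of
$N^{1/\alpha}U$ plus a constant \cite[Section~VI.1]{Fe71}. For $\alpha<2$
such a law has no Gaussian part, and its L\'evy measure has a density
\cite[Theorem~14.3]{Sa99}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Condition~\ref{Csmall} also holds when $\alpha<1$, since by Karamata's
theorem
\[
\E\|R_n^{(u)}\|\le2n\,\E\bigl(|\xi_1|1_{\{|\xi_1|\le u\}}\bigr)
\to\frac{2\alpha}{1-\alpha}\,u^{1-\alpha},\qquad n\to\infty.
\]
For $0<u<1$ write
\begin{equation}\label{Esplit}
V_n(t)=J_n^{(u)}(t)-\frac{\lfloor nt\rfloor}{n}\,c_n^{(u)}+R_n^{(u)}(t),
\qquad
J_n^{(u)}(t)=\sum_{i=1}^{\lfloor nt\rfloor}\xi_i1_{\{|\xi_i|>u\}},
\end{equation}
where, by \eqref{Emu},
\[
c_n^{(u)}=n\,\E\bigl(\xi_11_{\{u<|\xi_1|\le1\}}\bigr)\to
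c^{(u)}:=\int_{u<|x|\le1}x\,\mu(\rmd x).
\]
Let $V^{(u)}$ be a compound Poisson process with L\'evy measure $\nu^{(u)}$,
minus the drift $c^{(u)}t$. Its triple is $(0,\nu^{(u)},b_u)$.

\medskip
\emph{Step 1: the increments.}
Fix $N$, and let $\Delta x\in\RR^N$ be the vector of increments
$x(j/N)-x((j-1)/N)$. Since $\Delta J_n^{(u)}=(Z_{n,j}^+-Z_{n,j}^-)_j$,
Proposition~\ref{Pcells} gives
\[
\Delta\bigl(V_n-R_n^{(u)}\bigr)\dto\Delta V^{(u)},\qquad n\to\infty.
\]
Equip $\RR^N$ with the maximum norm, and let $\rho$ denote the Prohorov
distance between the laws of two random vectors. For every $\delta>0$,
\[
\gamma(u):=\limsup_{n\to\infty}\rho\bigl(\Delta V_n,\Delta V^{(u)}\bigr)
\le2\delta+\limsup_{n\to\infty}\Pr\bigl(\|R_n^{(u)}\|>\delta\bigr),
\]
so $\gamma(u)\to0$ as $u\downarrow0$. By the triangle inequality,
$\rho(\Delta V^{(u)},\Delta V^{(v)})\le\gamma(u)+\gamma(v)$. The Prohorov
metric is complete, so $\Delta V^{(u)}$ converges in law as $u\downarrow0$.
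Because $\gamma(u)\to0$, the vectors $\Delta V_n$ converge to the same law as
$n\to\infty$.

For $N=1$ this law is infinitely divisible by (B). Let $V$ be a L\'evy
process having it as the law of $V(1)$, and let $(a,\nu,b)$ be its triple.
For general $N$, the limit of $\Delta V^{(u)}$ has i.i.d.\ coordinates whose
sum is distributed as $V(1)$. An infinitely divisible law has only one $N$th
convolution root, as its characteristic function has no zeros. Therefore
\begin{equation}\label{Efidi}
\Delta V_n\dto\Delta V\qquad\text{for every }N.
\end{equation}

\medskip
\emph{Step 2: the paths.}
Let $G_n$ be the event that $Z_{n,j}^+\ge u$ and $Z_{n,j}^-\ge u$ for some
$j\le N$. By Proposition~\ref{Pcells} and the portmanteau theorem,
\[
\limsup_{n\to\infty}\Pr(G_n)
\le\sum_{j=1}^N\Pr(Z_j^+>0)\,\Pr(Z_j^->0)\le\frac{u^{-2\alpha}}{N}.
\]
Each $Z_{n,j}^\pm$ is either zero or larger than $u$. Outside $G_n$, the path
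$J_n^{(u)}$ is thus monotone on every $\bar I_j$. For $n\ge N$,
Lemma~\ref{Lgrid} applied to \eqref{Esplit} with $y=J_n^{(u)}$ then gives
\[
d_{M_1}(V_n,\pi_NV_n)\le2\|R_n^{(u)}\|+\frac{1+2|c_n^{(u)}|}{N}
\qquad\text{outside }G_n.
\]
Hence, for all $\delta>0$ and $0<u<1$,
\[
\limsup_{N\to\infty}\limsup_{n\to\infty}
\Pr\bigl(d_{M_1}(V_n,\pi_NV_n)>3\delta\bigr)
\le\limsup_{n\to\infty}\Pr\bigl(\|R_n^{(u)}\|>\delta\bigr).
\]
The left side does not depend on $u$, so it is zero by
Condition~\ref{Csmall}. For paths starting at $0$, $\pi_Nx$ is a continuous
function of $\Delta x$, so \eqref{Efidi} gives $\pi_NV_n\dto\pi_NV$ for each
$N$. By Lemma~\ref{Lgrid}, $\pi_NV\to V$ almost surely. Now (A) yields
$V_n\dto V$ in the $M_1$ topology.

\medskip
\emph{Step 3: the limit.}
By \eqref{EVn}, for each $N$ there are constants $\beta_n$ such that
\[
V_{Nn}(1/N)=\frac{a_n}{a_{Nn}}\,V_n(1)+\beta_n.
\]
By \eqref{Efidi}, the left side converges in law to $V(1/N)$ and the first
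term on the right to $N^{-1/\alpha}V(1)$. So $(\beta_n)$ is bounded, and
passing to a subsequence shows that $V(1/N)$ has the law of
$N^{-1/\alpha}V(1)$ plus a constant. Adding $N$ independent copies, we see
from (C) that $V(1)$ is $\alpha$-stable or constant. In both cases $a=0$ and
$\nu$ has no atoms. Since $V^{(u)}(1)\dto V(1)$ as $u\downarrow0$, fact (B)
gives \eqref{Etriple}.

It remains to exclude the constant case $V(t)=bt$. In that case the
definition of $d_{M_1}$ gives $\|V_n-V\|\le(1+|b|)\,d_{M_1}(V_n,V)$, which
tends to $0$ in probability by Step~2. A value $|\xi_i|>2$ produces a jump of
$V_n$ of size greater than $1$, so $\Pr(\max_{1\le i\le n}|\xi_i|>2)\to0$.
Proposition~\ref{Pcells} with $u=2$ and $N=1$ then forces $\nu^{(2)}=0$,
contrary to Lemma~\ref{Lblock}.
\end{proof}

\subsection{Discussion of the proof}\label{SSdisc}

\subsubsection{On the role of the conditions}

Condition~\ref{Cac} reduces a block to a bounded window around its first
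exceedance. Condition~\ref{Cmix} makes different cells independent in the
limit, and Condition~\ref{Csign} does the same for the two signs within a
cell. Condition~\ref{Csmall} serves twice: it produces the limit in Step~1
and controls the paths in Step~2. Since the limit comes from completeness, no
series over clusters has to be summed. No moment condition on the tail
process enters, and $\alpha=1$ needs no separate treatment.

\subsubsection{On the point process approach}

Proposition~\ref{Pcells}, a statement about vectors in $\RR^{2N}$, takes the
place of two limit theorems for random measures, \cite[Theorem~4.3]{BS09} and
\cite[Theorem~2.3]{BKS12}. Lemma~\ref{Lgrid} and the bound $u^{-2\alpha}/N$
replace the study of the summation functional in
\cite[Lemmas 3.1 and 3.2]{BKS12}, together with the results of \cite{Wh02} on
monotone paths, on pasting and on the continuity of addition. Steps 1 and~3
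replace the appeals to \cite[Theorem~3.1]{DH95} and to a functional limit
theorem for L\'evy processes. Point process limits do carry further
information, for instance about maxima, which the present argument does not
provide. As the hypotheses are the same, the applications in
\cite[Section~4]{BKS12} to moving averages, stochastic volatility models and
squared GARCH processes follow as they do there.

\begin{thebibliography}{99}

\bibitem{AT92}
Avram, F. and Taqqu, M. S. (1992). Weak convergence of sums of moving
averages in the $\alpha$-stable domain of attraction.
\emph{Ann. Probab.} \textbf{20} 483--503.

\bibitem{BJL16}
Balan, R., Jakubowski, A. and Louhichi, S. (2016). Functional convergence of
linear processes with heavy-tailed innovations.
\emph{J. Theoret. Probab.} \textbf{29} 491--526. arXiv:1410.3115.

\bibitem{BJMW11}
Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O. (2011).
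Stable limits for sums of dependent infinite variance random variables.
\emph{Probab. Theory Related Fields} \textbf{150} 337--372.

\bibitem{BK15}
Basrak, B. and Krizmani\'c, D. (2015). A multivariate functional limit
theorem in weak $M_1$ topology.
\emph{J. Theoret. Probab.} \textbf{28} 119--136. arXiv:1308.3624.

\bibitem{BKS12}
Basrak, B., Krizmani\'c, D. and Segers, J. (2012). A functional limit theorem
for dependent sequences with infinite variance stable limits.
\emph{Ann. Probab.} \textbf{40} 2008--2033. arXiv:1001.1345.

\bibitem{BPS18}
Basrak, B., Planini\'c, H. and Soulier, P. (2018). An invariance principle
for sums and record times of regularly varying stationary sequences.
\emph{Probab. Theory Related Fields} \textbf{172} 869--914. arXiv:1609.00687.

\bibitem{BS09}
Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series.
\emph{Stochastic Process. Appl.} \textbf{119} 1055--1080.

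\bibitem{Bi99}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed.
Wiley, New York.

\bibitem{DH95}
Davis, R. A. and Hsing, T. (1995). Point process and partial sum convergence
for weakly dependent random variables with infinite variance.
\emph{Ann. Probab.} \textbf{23} 879--917.

\bibitem{Fe71}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley, New York.

\bibitem{Kr24}
Krizmani\'c, D. (2024). A functional limit theorem for self-normalized
partial sum processes in the $M_1$ topology. arXiv:2411.18236.

\bibitem{KS20}
Kulik, R. and Soulier, P. (2020). \emph{Heavy-Tailed Time Series}.
Springer, New York.

\bibitem{LR11}
Louhichi, S. and Rio, E. (2011). Functional convergence to stable L\'evy
motions for iterated random Lipschitz mappings.
\emph{Electron. J. Probab.} \textbf{16} 2452--2480.

\bibitem{MZ15}
Melbourne, I. and Zweim\"uller, R. (2015). Weak convergence to stable L\'evy
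processes for nonuniformly hyperbolic dynamical systems.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{51} 545--556.
Section numbers refer to arXiv:1309.6429.

\bibitem{Re07}
Resnick, S. I. (2007). \emph{Heavy-Tail Phenomena}. Springer, New York.

\bibitem{Sa99}
Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge Univ. Press, Cambridge.

\bibitem{Sk56}
Skorohod, A. V. (1956). Limit theorems for stochastic processes.
\emph{Theory Probab. Appl.} \textbf{1} 261--290.

\bibitem{Sk57}
Skorohod, A. V. (1957). Limit theorems for stochastic processes with
independent increments. \emph{Theory Probab. Appl.} \textbf{2} 138--171.

\bibitem{TK10}
Tyran-Kami\'nska, M. (2010). Convergence to L\'evy stable processes under
some weak dependence conditions.
\emph{Stochastic Process. Appl.} \textbf{120} 1629--1650.

\bibitem{Wh02}
Whitt, W. (2002). \emph{Stochastic-Process Limits}. Springer, New York.

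\end{thebibliography}

\end{document}
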